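# One-tape infinite time Turing machines, without diagonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins and Seabold determined how much an infinite time Turing machine loses when it is confined to a single tape. We give a short, self-contained proof of all five of their main theorems. The central point is that a one-tape machine which produces every real by an infinite computation must halt before stage $\omega+\omega$ on every input. Consequently, adding a suitable fixed real to the input is computable but not one-tape computable. The results on clockable ordinals are obtained without the Speed-up Lemma and without measuring any gaps.

The infinite time Turing machines of Hamkins and Kidder, developed in [HamLew00], carry Turing computation into transfinite time. Such a machine has input, scratch and output tapes, whose cells hold $0$ or $1$, and one head, which reads a column of three cells. At successor stages it behaves classically. At a limit stage the head returns to the first column, the machine enters a *limit* state, and each cell takes the $\limsup$ of its earlier values. A *one-tape* machine follows the same rules with a single tape, which holds the input at the start and the output at the end. Hamkins and Seabold [HamSea01] compared the two models and found the following.

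**Main Theorems** (Hamkins–Seabold).

1. *The decidable sets are exactly the one-tape decidable sets.*
2. *For partial functions whose range is not dense, computability and one-tape computability coincide.*
3. *Some total computable function on the reals fails to be one-tape computable.*
4. *Composition leads out of the class of one-tape computable functions, and generates from it precisely the computable functions.*
5. *There are clockable ordinals that are not one-tape clockable, but each is isolated among the clockable ordinals: it is a limit ordinal that ends a gap.*

Welch later showed that a third tape symbol restores full power to the one-tape model; see the survey [Wel14]. For the theorems above, the only proof I know is the original one. The present proof removes its two most elaborate constructions.

The first is the diagonalization behind (3). Hamkins and Seabold attach a tree to each one-tape program, compute its leftmost branch, and assemble these branches into a function that defeats every program. Their function is partial, and their argument uses this. We keep their count of halting strings but apply it to a *surjection*. The counterexample can then simply be written down, and it is total: $x\mapsto x+u$ for a fixed real $u$.

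The second is the construction of the exceptional ordinals in (5). The original starts from a theorem of [HamLew00] on long gaps, measures a gap with an auxiliary clock, and corrects the timing with the Speed-up Lemma. We name an exceptional ordinal outright and clock it with two flags. The rest of (5) also turns out not to need the Speed-up Lemma.

The other devices are inherited. From [HamSea01] come the plan of stretching, simulating and compressing behind a forbidden prefix in Theorem 1.2, the flags and the delay in Theorem 3.1, and the argument of Lemma 3.2. The flag technique, including the recognition of compound limits, and the simultaneous simulation of all programs go back to [HamLew00]. Lemma 1.1 is programming folklore. All of these are proved here. The only theorem we quote is a classical fact about the arithmetic hierarchy.

We write $\mathbb R$ for $2^\omega$ and $a_i$ for the $i$th digit of $a$, and we number cells from $0$. Terms without the prefix "one-tape" refer to three tapes. A program *halts at stage* $\alpha$ if the step it takes from its stage $\alpha$ configuration enters the halt state. If some program does so on input $0$, then $\alpha$ is *clockable*. A clockable $\alpha$ *ends a gap* if for some $\beta<\alpha$ no ordinal in $[\beta,\alpha)$ is clockable. A *compound limit* is a limit of limit ordinals, and a *period* is an interval $[\delta,\delta+\omega)$ with $\delta$ zero or a limit. To *flash* a cell is to write $1$ in it and then $0$.

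A three-tape machine can run a one-tape program step for step on its input tape and then, if required, copy the result to its output tape. So whatever is one-tape computable or one-tape clockable is computable or clockable. It can also run one program after another, with the current phase recorded on its scratch tape, so the computable functions are closed under composition.

## §1 One tape suffices when the range is not dense

We first settle the low-level programming. Fix $k$, and call cells $k,k+4,k+8,\dots$ the *work cells* and all others the *data cells*. By an *algorithm* we mean an ordinary finitary one that has an initially blank private memory and may read or write any data cell by giving its number.

**Workspace Lemma 1.1.** *Starting on cell $0$, and whatever the work cells contain, a one-tape machine can carry out any given algorithm. It takes finitely many steps for each step of the algorithm, and changes data cells only as the algorithm directs.*

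**Proof:** Cut the tape from cell $k$ onward into segments of length $4m$, with $m$ large, and regard the $m$ work cells of a segment as one letter of a large alphabet. These letters form a Turing tape running alongside the data cells. If it were blank, we could run the algorithm on it in the classical way, reaching a data cell by advancing a mark the required number of segments.

To make it appear blank, write a left-end letter in the first segment and a frontier letter in the second. Whenever the head meets the frontier letter, it replaces it with a blank and rewrites it in the next segment. The old contents of the work cells are then never consulted. ∎

In particular, we can *simulate* a three-tape program $p$. Assign a data cell to each of its cells, and keep its state and head position in private memory. At each limit stage, restart the algorithm with $p$ in the limit state on its first column. The data cells pass through the same values as the cells of $p$, so they have the correct $\limsup$. Each period of $p$ thus takes one period to simulate. By dovetailing, we can simulate several programs, or all programs on input $0$, at the same rate, using one more data cell for each to record that it has halted.

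**Theorem 1.2.** *A computable partial function whose range is not dense is one-tape computable.*

**Proof:** Let $p$ compute the function, and let $\sigma$ be a finite string with which none of its values begins. Take $k=|\sigma|+2$. The tape will hold $\sigma$, then two cells $F$ and $G$, then blocks $B_0,B_1,\dots$ of four cells, each beginning with a work cell. Note that in one period a machine can insert a fixed number of digits, by sweeping right and carrying the displaced digits in its state.

Our machine begins by inserting $\sigma001$ in front of its input $a$. At each limit stage it halts if the tape does not begin with $\sigma$. Otherwise it consults $F$.

If $F=0$, it flashes $F$, finds the first work cell holding $1$, and replaces the two digits $1d$ beginning there with $0d001$, pushing the rest of the tape to the right. By induction, the tape at stage $\omega\cdot(n+1)$ is
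$$\sigma\;00\;(0a_000)\cdots(0a_{n-1}00)\;1\,a_na_{n+1}\cdots.$$
So at stage $\omega^2$ we have $F=1$, $G=0$ and $B_n=0a_n00$ for all $n$.

If $F=1$, it simulates $p$, with the three data cells of $B_n$ standing for the $n$th column. When $G=0$ it sets $G=1$ and puts $p$ in the start state. When $G=1$ it resumes $p$ in the limit state.

If $p$ halts, with output $z$, the machine overwrites the first $k$ cells with $10\cdots0$ and proceeds in rounds. Round $n$ begins with the head on the first cell of $B_n$ and the tape reading
$$z_0\cdots z_{n-1}\;1\,0\cdots0\;B_nB_{n+1}\cdots.$$
The machine erases $B_n$, remembering its last digit $z_n$, and writes $1$ in the first cell of $B_{n+1}$. It travels left to the nearest $1$ and replaces the $10$ there with $z_n1$. It then travels right to the next $1$, ready for round $n+1$.

At the next limit stage the tape holds $z$, which does not begin with $\sigma$, and the machine halts. It halts in no other way, since $\sigma$ is undisturbed until $p$ has halted. ∎

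This proves (2). It also proves (1), since a characteristic function has at most two values.

**Corollary 1.3.** *Every computable partial function is a composition of two one-tape computable functions.*

**Proof:** Given $f$, let $g(x)$ be $f(x)$ with a $1$ put in front. By Theorem 1.2, $g$ is one-tape computable. So is the left shift $s$: copy each digit into the preceding cell and halt at stage $\omega$. Finally, $f=s\circ g$. ∎

## §2 One tape can fail when the range is everything

The machine of Theorem 1.2 uses the tapes beginning with $\sigma$ to mean "not finished yet". A machine that must produce every real has no tapes to spare for this purpose.

**Pigeonhole Lemma 2.1.** *Suppose that every real is the output of some infinite halting computation of the one-tape program $q$. Then $q$ halts before stage $\omega+\omega$ on every input.*

**Proof:** Let $H_n$ be the set of strings $s\in2^n$ such that $q$, started in the limit state on cell $0$ with $s$ in the first $n$ cells, halts in finitely many steps without leaving those cells. Let $h_n(s)\in2^n$ be the string it leaves there. Let $O_n$ be the set of reals that begin with a value of $h_n$.

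The sets $O_n$ are open and increasing. They cover $\mathbb R$, because an infinite halting computation takes only finitely many steps after its last limit stage. By compactness, some $O_n$ is all of $\mathbb R$. Then $h_n$ maps $H_n\subseteq2^n$ onto $2^n$, and so $H_n=2^n$. Thus, whatever is on the tape at stage $\omega$, the program halts finitely many steps later. ∎

Let $W_e$ be the $e$th recursively enumerable set, and define $u\in\mathbb R$ by setting $u_e=1$ if and only if $W_e$ is finite. It is classical that $\{e: u_e=1\}$ is $\Sigma^0_2$-complete, and therefore not $\Pi^0_2$ [Soa87, §IV.3]. Let $+$ denote digitwise addition modulo $2$.

**Theorem 2.2.** *The total function $f(x)=x+u$ is computable but not one-tape computable.*

**Proof:** A three-tape machine can spend its first period enumerating all the sets $W_e$, flashing a cell reserved for $e$ whenever $W_e$ gains an element. At stage $\omega$ that cell holds $1-u_e$, and one more period suffices to write $x+u$.

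Suppose that a one-tape program computes $f$. All its computations are infinite, since $f$ changes infinitely many digits of each input. Since $f$ is onto, Lemma 2.1 applies. Hence $u=f(0)$ differs in only finitely many digits from the tape at stage $\omega$ on input $0$. But that tape is $\Pi^0_2$, because a cell holds $1$ at stage $\omega$ just when it holds $1$ at infinitely many finite stages. So $u$ is $\Pi^0_2$, a contradiction. ∎

This proves (3). With Corollary 1.3 it also proves (4): the closure of the one-tape computable functions under composition is the class of all computable functions, and that class is strictly larger.

## §3 Two flags and the clockable ordinals

From now on the input is $0$, so a simulation can start at once, and each stage is simulated during the period to which it belongs. We take $k=2$, making cells $0$ and $1$ data cells. A *flag* is a cell that is inspected and then cleared at the start of every period, and is otherwise changed only by flashing. Thus a flag shows $1$ at a limit stage $\delta$ just when it has been flashed unboundedly often below $\delta$.

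**Theorem 3.1.** *Let $\lambda$ be a limit ordinal such that $\lambda+n$ is clockable for some finite $n$. Then $\lambda+m$ is one-tape clockable for every finite $m\geq1$. If $\lambda$ is a limit of clockable ordinals, then $\lambda$ itself is one-tape clockable.*

**Proof:** Let $p$ halt at stage $\lambda+n$. From stage $\lambda$ on, it reads only the first $n+1$ columns. Divide the cells of these columns into the set $Z$ of those showing $0$ at stage $\lambda$ and the set $U$ of those showing $1$. This pattern occurs at no earlier limit stage $\delta$, or $p$ would have halted at $\delta+n$.

Simulate $p$ with cells $0$ and $1$ as flags, and give each member of $U$ an extra data cell to serve as a tick box. At each simulated stage, do the following.

- If some member of $Z$ shows $1$, flash cell $1$.
- Tick the box of each member of $U$ that shows $1$. If all boxes are now ticked, clear them and flash cell $0$.

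Let $\delta\leq\lambda$ be a limit. Since $Z$ is finite, cell $1$ shows $0$ at $\delta$ just when all of $Z$ does. Likewise, cell $0$ shows $1$ at $\delta$ just when all of $U$ does. Indeed, if every member of $U$ shows $1$ unboundedly often below $\delta$, then the finitely many boxes keep filling up and the flashes never cease. If instead some member is eventually $0$, then at most one more flash occurs, since its box stays clear afterwards.

So $\lambda$ is the first limit stage at which the tape begins with $10$. Our machine reads these digits at stages $\lambda$ and $\lambda+1$, and can halt at $\lambda+1$ or any fixed finite number of steps later.

Now suppose that $\lambda$ is a limit of clockable ordinals. Choose a clockable $\beta<\lambda$ such that all of $Z$ shows $0$ throughout $[\beta,\lambda]$. Alongside $p$, simulate a program clocking $\beta$, and suppress the flashes of cell $0$ until that program has halted. At limits $\delta\leq\beta$, cell $0$ now shows $0$. At limits in $(\beta,\lambda]$ it behaves as before, while cell $1$ shows $0$. So $\lambda$ is the first limit stage at which cell $0$ shows $1$, and the machine can halt on reading that one digit. ∎

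Finite ordinals are plainly one-tape clockable. By Theorem 3.1, therefore, a clockable ordinal that is not one-tape clockable is a limit ordinal and ends a gap. It remains to find one.

**Lemma 3.2.** *Suppose that a one-tape program $q$ halts on input $0$ at a limit stage $\alpha$ that is not a limit of clockable ordinals. Then cell $0$ shows $0$ at stage $\alpha$, and $\alpha$ is not a compound limit.*

**Proof:** The program halts on reading a single digit $b$ in cell $0$, so that cell shows $b$ at no earlier limit stage.

If $b=1$, then the stages below $\alpha$ at which the cell shows $1$ are unbounded in $\alpha$ and have no limit point below $\alpha$. They therefore form an $\omega$-sequence $\alpha_0<\alpha_1<\cdots$. For each $n$, we can simulate $q$, tally these stages in data cells, and stop on reaching $\alpha_n$. This clocks an ordinal in $[\alpha_n,\alpha_n+\omega)$. So $\alpha$ is a limit of clockable ordinals, contrary to hypothesis.

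Hence $b=0$. The cell then shows $0$ throughout a final segment of $\alpha$, and this segment can contain no limit stage. ∎

In particular, no ordinal ending a gap of compound limit length is one-tape clockable.

**Theorem 3.3.** *The least compound limit $\alpha$ that is not a limit of clockable ordinals is clockable but not one-tape clockable.*

**Proof:** Such an $\alpha$ exists because there are only countably many clockable ordinals. By Lemma 3.2 it is not one-tape clockable.

To clock it, simulate all programs on input $0$. Flash one flag after each limit stage, and a second whenever a simulated program halts. At a limit stage $\delta$, the first flag shows $1$ just when $\delta$ is compound. In that case the second shows $1$ just when $\delta$ is a limit of clockable ordinals. So $\alpha$ is the first limit stage at which the flags show $1$ and $0$. A three-tape machine can run the simulation on its input tape and keep the flags in the first cells of its other two tapes. It then sees both at once and halts at $\alpha$. ∎

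This proves (5), and completes the proof of the Main Theorems.

We close with a by-product. Hamkins and Seabold asked whether the exceptions in (5) are precisely the ordinals ending gaps of compound limit length [HamSea01, Open Question 3.4]. A variant of the last proof shows that they are not.

**Theorem 3.4.** *Some ordinal ending a gap of length $\omega$ is not one-tape clockable.*

**Proof:** Let $\alpha$ be the least ordinal of the form $\delta+\omega$ that is neither one-tape clockable nor a limit of clockable ordinals. It suffices to clock $\alpha$, for then $\alpha$ ends a gap $[\gamma,\alpha)$, and minimality gives $\alpha=\gamma+\omega$.

Simulate all programs of both kinds on input $0$. Flash a first flag after each limit stage and also whenever a simulated program halts. If one program halts during a period, then infinitely many do, at stages unbounded in the period, since a computation can be prolonged by any finite number of steps. So the limit stages at which this flag shows $0$ are exactly the ordinals $\delta+\omega$ that are not limits of clockable ordinals.

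In each period, let $q_0,q_1,\dots$ list the one-tape programs that had not halted before the period began and whose instructions say to halt on reading $0$ in the limit state. For $n=0,1,2,\dots$ in turn, wait until each of $q_0,\dots,q_n$ has again shown $1$ in its cell $0$, and then flash a second flag.

Suppose that the first flag shows $0$ at the end of the period. Then no $q_i$ halted during the period, so the second flag shows $1$ just when every $q_i$ now shows $1$ in its cell $0$. By Lemma 3.2, this happens just when no one-tape program halts at this stage. Thus $\alpha$ is the first limit stage at which the flags show $0$ and $1$, and a three-tape machine can halt there. ∎

## §4 Bibliography

[HamLew00] Joel David Hamkins and Andy Lewis, *Infinite time Turing machines*, Journal of Symbolic Logic **65** (2000), 567–604. arXiv:math/9808093.

[HamSea01] Joel David Hamkins and Daniel Evan Seabold, *Infinite time Turing machines with only one tape*, Mathematical Logic Quarterly **47** (2001), 271–287. References here are to the version arXiv:math/9907044.

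[Soa87] Robert I. Soare, *Recursively Enumerable Sets and Degrees*, Springer-Verlag, 1987.

[Wel14] Philip D. Welch, *Discrete transfinite computation*, arXiv:1409.5052 (2014).
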